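\documentclass[twocolumn,prl,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\def\kp{\mathbf{k}_\parallel}
\def\Gbar{\overline{\Gamma}}
\def\up{\uparrow}
\def\dn{\downarrow}

\begin{document}

\title{Exponentially Complete Ballistic Spin Injection from
Ferromagnetic Multilayers into Semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Symmetry filtering at Fe$|$ZnSe and Fe$|$GaAs(001) leaves a finite
minority current, which is increased by interface resonances, disorder
and spin-orbit coupling. Within multiband Landauer theory we prove that
an ordered stack of ordinary ferromagnetic films in a normal metal
overcomes each of these limits. Three cases are treated. For an ordered
contact with any barrier, $N$ periods reduce the minority current
exponentially in $N$, while the majority current stays finite. For a
contact with arbitrary spin-conserving disorder, finitely many periodic
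sections do the same by closing the whole minority Brillouin zone. For
an ordered contact with spin-orbit coupling to all orders, the
polarization of electrons injected within $\delta$ of the band edge
obeys $1-P\le C(\delta+e^{-2\kappa N})$. The condition on the films
needed for the disordered case is shown to hold generically.
\end{abstract}

\maketitle

Semiconductor (SC) spin electronics needs a source of fully polarized
electrons, preferably made from a robust ferromagnet like Fe. Because of
the conductivity mismatch \cite{Schmidt}, the spin selection has to be
done by the contact \cite{Rashba}. Wunnicke \textit{et al.}
\cite{Wunnicke} found that ideal Fe$|$ZnSe and Fe$|$GaAs(001) interfaces
do this very well, since at normal incidence only majority Fe has a
$\Delta_1$ band at the Fermi level $E_F$. However, the minority
$\Delta_{2'}$ band leaks through the interface. The polarization $P$
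therefore saturates below unity at the conduction band edge $E_C$, and it
varies from 77\% to 99.99\% with termination and barrier thickness. Later
work showed that interface resonances can reverse its sign
\cite{Chantis}, that spin-orbit coupling opens a strong spin-flip channel
\cite{Popescu}, and that intermixing at the interface removes most of the
asymmetry \cite{Zwierzycki}.

Several stronger filters are known. An MgO barrier improves the spin
ratio, but asymptotically only as a power of its thickness and at an
exponential cost in conductance \cite{Faleev}. A mismatch of projected
Fermi surfaces gives ideal filtering for selected materials
\cite{Kirczenow,Karpan}. Closest to the present work, Ferreira
\textit{et al.} \cite{Ferreira} used the spin-dependent gaps of
free-electron superlattices together with a medium of low carrier density
(see also Ref.~\cite{Zhou}), and Aut\`es \textit{et al.} \cite{Autes}
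combined Fe$|$Ag$|$Fe with an InAs collimator. The schemes with a SC rely
on conservation of $\kp$ at its interface, and Kirczenow found that
intermixing there can ruin even an ideal filter \cite{Kirczenow}. A
different route is to create new half-metals by chemical design on the
monolayer scale \cite{Halfmetal}.

Our main result is that neither an ordered SC interface nor a
half-metallic material is necessary. From generic ferromagnetic films and
one normal metal, using only integer layer thicknesses, one can build a
stack that blocks minority electrons at \textit{every} $\kp$ and passes
majority electrons near $\Gbar$. Then $1-P$ falls exponentially with the
length of the stack, for arbitrary disorder in the contact, while the
majority current has a length-independent lower bound. For ordered
contacts we show in addition that spin-orbit coupling does not prevent
$P\to1$ at the band edge. We know of no earlier result of either kind.
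The spin-dependent Bragg gap itself is the idea of Ref.~\cite{Ferreira},
and joining mirrors to widen a stop band is familiar from optics
\cite{Turner}.

% Method ------------------------------------------
We work with a one-electron Hamiltonian with bounded matrix elements of
finite range in a localized basis. The number of orbitals is arbitrary,
and atomic planes are grouped into layers that couple only to their
neighbors. From left to right the system consists of a halfspace of a
normal metal (the host), a stack of magnetic films separated by host
spacers, $n'$ further host layers, a contact $X$, and the SC halfspace. A
film includes the host planes that it perturbs. Host and films share a
square lattice and the group $C_{4v}$. The contact is any finite sequence
of layers. It contains the metal$|$SC interface, the Schottky barrier and
the voltage drop, and its disorder is described by a lateral supercell of
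arbitrary area $A$. The Landauer currents and their polarization are
\begin{equation}
I_\sigma=\frac eh\int\! dE\,w(E)\,T_\sigma(E),\qquad
P=\frac{I_\up-I_\dn}{I_\up+I_\dn},
\end{equation}
where $0\le w\le1$ is the difference of the Fermi functions. The letters
$c$, $C$ and $\kappa$ denote positive constants that do not depend on the
number $N$ of periods.

In the host we expand solutions in generalized Bloch modes with factor
$z$ per layer \cite{Ando}. A mode is evanescent if $|z|\ne1$, including
$z=0,\infty$. For $|z|=1$ it is propagating if its velocity is nonzero,
and a threshold mode otherwise. We assume:

(H) \textit{At $(E_F,\Gbar)$ the only host modes with $|z|=1$ are
spin-degenerate propagating $\Delta_1$ waves $z=e^{\pm iq}$, with $q/\pi$
irrational. At any $\kp$, a band that meets $E_F$ with zero normal
velocity has an isolated extremum there as a function of $k_z$.}

The model case is Ag(001), which is lattice matched to Fe. For ordered
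contacts we use the lateral cell of the SC. This folds the zone corner of
Ag onto $\Gbar$, but Ag has no Fermi surface at that corner.

% Symmetry and the periodic stack -----------------
We begin with the symmetry at $\Gbar$. Without spin-orbit coupling,
$\sigma=\up,\dn$ is the spin. With it, we take the magnetization along
[001], [110] or $[1\bar10]$. One operation $U$ of the interface group
$C_{2v}$ then survives: the twofold rotation in the first case, and the
mirror normal to the magnetization in the others. Its eigenvalues $\mp i$
distinguish the two spin states of the host wave and of the SC conduction
band, and $\sigma$ labels these two sectors. In each sector a single film
in the host has a unitary scattering matrix with entries
$t_\sigma,t'_\sigma,r_\sigma,r'_\sigma$. For ordered contacts we need
only the following property.

(F) \textit{At $(E_F,\Gbar)$ the film has no bound state, and
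$|t_\dn|<|t_\up|$.}

For Fe in Ag the inequality is expected to hold by a wide margin
\cite{Stiles}. The fourfold axis forbids the $\Delta_{2'}$ coupling, so
that $t_\dn$ arises only from tunneling and spin-orbit mixing.

Put $e^{2i\theta_\sigma}=t_\sigma t'_\sigma-r_\sigma r'_\sigma$ and choose
a phase $\varphi$ with
\begin{equation}
|\cos(\varphi+\theta_\up)|<|t_\up|,\qquad
|\cos(\varphi+\theta_\dn)|>|t_\dn|.
\label{phase}
\end{equation}
Such phases fill a fraction of at least
$\frac2\pi(\arcsin|t_\up|-\arcsin|t_\dn|)>0$ of the circle. By (H), the
phases $qn$ of spacers with $n$ layers are equidistributed on it.

Consider $N$ cells, each a spacer followed by the film. Let
$a_i,b_i\in\mathbb C^d$ be the amplitudes of all right- and left-going
modes, evanescent ones included, just behind film $i$. Let $F_\pm$
propagate them through one host layer. As there is no bound state, the
film has $d\times d$ scattering matrices $t,t',r,r'$, analytic near
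$(E_F,\Gbar)$, and
\begin{align}
a_i&=tF_+^na_{i-1}+r'b_i,\nonumber\\
b_{i-1}&=F_-^n\,(rF_+^na_{i-1}+t'b_i).
\label{rec}
\end{align}
We prescribe $a_0$ and $b_N-Ra_N$, where $R$ is the reflection matrix of
whatever follows the stack. Let $R^0$ be a matrix that acts only on the
propagating waves, by factors $|R^0_\sigma|\le1$, with $R^0_\dn$
different from one phase factor $\eta$ defined below.

\textit{Lemma.} Let $n$ be large, and let $e^{iqn}$, $R$ and $(E,\kp)$ be
close to $e^{i\varphi}$, $R^0$ and $(E_F,\Gbar)$. Then the superlattice
has exactly one propagating Bloch wave in each direction. For $N\ge N_0$
the boundary problem has a unique solution, bounded uniformly in $N$. For
a unit $\up$ wave incident from the left, $|a_N^\up|\ge c$.

For the proof we first go to the limit $n\to\infty$,
$e^{iqn}\to e^{i\varphi}$, $R=R^0$, at $(E_F,\Gbar)$. There $F_\pm^n$
becomes $e^{i\varphi}$ times the projector on the propagating waves. The
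Bloch determinant of Eq.~(\ref{rec}) is block triangular and equals, up
to a sign,
\begin{equation}
z^{d-2}\prod_\sigma\left[t'_\sigma e^{i\varphi}z^2
-(1+e^{2i(\varphi+\theta_\sigma)})z+t_\sigma e^{i\varphi}\right].
\end{equation}
By Eq.~(\ref{phase}) the $\up$ factor has two distinct unimodular roots
$z_1,z_2$. The $\dn$ factor has roots of modulus $e^{\pm\kappa_0}$, where
\begin{equation}
\cosh\kappa_0=|\cos(\varphi+\theta_\dn)|/|t_\dn|.
\label{rate}
\end{equation}
Counting $z=\infty$, there are thus $d-1$ roots on each side of the unit
circle. This persists near the limit. The simple roots $z_{1,2}$ stay on
the circle, because the Bloch factors of a Hermitian Hamiltonian are
symmetric under $z\to1/z^*$. The general solution $x_i=(a_i,b_i)$ is
therefore
\begin{equation}
x_i=V_<B_<^i\alpha+c_1z_1^iv_1+c_2z_2^iv_2+V_>B_>^{N-i}\beta .
\label{gen}
\end{equation}
Here $\alpha,\beta\in\mathbb C^{d-1}$, the matrices and the vectors
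$v_{1,2}$ depend analytically on the coefficients of Eq.~(\ref{rec}), and
$\|B_\lessgtr^i\|\le Ce^{-\kappa i}$ for a fixed $\kappa<\kappa_0$.

In the $2d$ boundary conditions we drop the terms $B_\lessgtr^N$ and
replace $z_{1,2}^N$ by arbitrary phase factors. We claim that in the
limit the homogeneous system has only the zero solution. The condition at
the right end removes the evanescent part of $b_N$, and the two sectors
separate.

In the $\up$ sector the conserved flux $|a|^2-|b|^2$ equals
$|c_1|^2-|c_2|^2$, after normalizing and ordering $v_{1,2}$. It is
$-|b_0|^2$ at the left end and $(1-|R^0_\up|^2)|a_N|^2\ge0$ at the right
end. Hence $b_0=0$, and so $c_1=c_2=0$. In the $\dn$ sector a decaying
Bloch wave carries no flux, so that $|a|=|b|$. The wave attached to the
left end is removed by $a_0=0$. The one attached to the right end has
$b=\eta a$, which defines $\eta$, and is removed by $R^0_\dn\ne\eta$.
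Finally, $a_0=0$ removes the remaining components of $\alpha$.

The phase factors range over a compact torus. The inverse is therefore
uniformly bounded, and remains so near the limit and after restoring the
terms of order $e^{-\kappa N}$. Moreover, in the limit $a_N^\up=0$ would
imply $b_N^\up=0$, $c_1=c_2=0$ and $a_0^\up=0$. The same compactness thus
gives $|a_N^\up|\ge c$, and the lemma is proved. If spin is conserved,
the proof also applies to the $\up$ block alone, with no condition on the
$\dn$ block.

% Case 1 ------------------------------------------
As the first case we take an ordered contact without spin-orbit coupling.
By the lemma with $R=0$, there are a closed energy interval $W$ around
$E_F$ and a closed disk $D$ around $\Gbar$ on which the superlattice has a
minority gap and a majority transmission of at least $c$. Let $w$ be
supported in $W$, and let the SC states at these energies have $\kp\in D$.
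Define
\begin{equation}
I_X=\frac eh\int\! dE\,w(E)\sum_{\kp\in D}T^0(E,\kp),
\end{equation}
where $T^0$ is the majority transmission from the SC into the host
channel $\kp$ when the stack is absent. We show that for all $N\ge N_0$
\begin{equation}
I_\dn\le CAe^{-\kappa N},\qquad I_\up\ge cI_X,
\label{main}
\end{equation}
\textit{with $c$, $C$ and $\kappa$ independent of the contact.} The first
bound holds for every $n'$. The second holds once $n'$ exceeds a value
that depends on $X$ and $w$ but not on $N$. Whenever $I_X>0$, it follows
that
\begin{equation}
1-P\le\frac{2CA}{cI_X}\,e^{-\kappa N}.
\label{pol}
\end{equation}

A resonance can make the minority transmission large at isolated
energies, so the upper bound has to use the energy integral. Let $\psi$
be any minority solution in the stack, $H_p$ the infinite periodic
Hamiltonian, and $\chi$ the projector on the interior of the stack. In a
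gap $\chi\psi=(H_p-E)^{-1}[H_p,\chi]\psi$, and the commutator acts only at
the two ends. The resolvent decays by $e^{-\kappa}$ per cell, uniformly on
compact parts of the gap, because its Fourier transform is analytic in a
strip. Evaluating the flux $j$ in the middle of the stack gives
\begin{equation}
|j(\psi)|\le Ce^{-\kappa N}\sum_{x\in\mathrm{ends}}|\psi(x)|^2 .
\label{flux}
\end{equation}
For scattering states $\psi_\nu$ of the full system with unit incident
flux, completeness implies
\begin{equation}
\sum_\nu\int\frac{dE}{h}\,|\psi_\nu(x;E)|^2\le1
\label{sum}
\end{equation}
for every normalized orbital $x$, whatever resonances are present. Now
$T_\dn$ is the sum of $j(\psi_\nu)$ over the states incident from the
left, and the number of end orbitals is proportional to $A$.
Equations~(\ref{flux}) and (\ref{sum}) give the first bound.

For the second bound we use the states incident from the SC, which give
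the same total transmission. Let $y_{\nu\kp}(E)$ be the amplitude of the
left-moving host wave $\kp\in D$ on a fixed plane next to $X$. By the
lemma, the flux that this channel carries through the stack is at least
$c|y_{\nu\kp}|^2$, up to an evanescent correction. By Eq.~(\ref{sum}) the
energy integral of the correction vanishes as $n'\to\infty$, uniformly in
$N$, and $y$ is bounded in $L^2(W)$.

Write $\psi_\nu=\chi'\phi_\nu+G(E+i0)[H,\chi']\phi_\nu$, where $\phi_\nu$
is the incident Bloch wave and $\chi'$ projects on the bulk SC. Let
$n'\to\infty$, with $N$ varying arbitrarily. The Hamiltonian agrees with
the stack-free one on ever larger regions, so matrix elements of the time
evolution near $X$ converge at every time. Their Fourier transforms, the
elements of $G$, converge as distributions in $E$. Testing away from the
finitely many SC band edges, we see that $y$ converges weakly in $L^2$ to
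its stack-free value $y^0$. Hence
$\liminf\int w|y|^2\ge\int w|y^0|^2$. Since
$\sum_\nu|y^0_{\nu\kp}|^2=T^0$, the second bound follows after halving
$c$. This argument did not use conservation of $\kp$ in the contact.

% Case 2 ------------------------------------------
The second case is a contact with arbitrary spin-conserving disorder, on
any SC. Minority electrons from all $\kp$ can now enter, and at a general
$\kp$ the host may have several channels or a threshold. We split the
problem at $\kp$ into the symmetry sectors of the little group, counting
identical copies once. Time reversal combined with the twofold rotation
makes each sector real. Let $p$ be the number of its right-moving
channels at $E_F$.

By (H), threshold modes form Jordan blocks of even size $2m$, with
envelopes $z^lQ(l)$ in the layer index $l$ and $\deg Q<2m$. We call a
mode \textit{closed} on one side of a film if it decays away from the
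film, or if it is a threshold mode with $\deg Q<m$. Closed modes carry no
flux, alone or in interference with propagating ones. For threshold modes
this holds because they lie in both the kernel and the range of the $m$th
power of the nilpotent part of the transfer matrix, and these two spaces
are flux-orthogonal.

A film is \textit{regular} if any $2p$ propagating amplitudes on its left
extend uniquely to a solution whose other parts are closed on both sides.
This is the nonvanishing of one determinant in each sector. The
amplitudes on the right then define a transfer matrix
$K\in\mathrm{Sp}(2p,\mathbb R)$. One host layer gives a matrix $\Lambda$
made of $p$ plane rotations. We write $K_0$ and $\Lambda_0$ for the
corresponding $2\times2$ matrices of the majority channel at $\Gbar$. The
norm of a $2\times2$ matrix $K$ determines $|t|$, and $K$ is a rotation
only if $|t|=1$. In place of (F) we require:

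(M) \textit{For each $\kp$ there are films, regular at $(\kp,\dn)$ and at
$(\Gbar,\up)$, such that (i) one of them has $|t_\up(\Gbar)|<1$; (ii) in
each minority sector with $p\ge1$, their matrices $K$ together with
$\Lambda$ generate a Zariski-dense subgroup of
$\mathrm{Sp}(2p,\mathbb R)$; (iii) in each sector with $p=1$, one of them
has $|t_\dn(\kp)|\ne|t_\up(\Gbar)|$.}

Zariski density means that the products obey no polynomial constraint
beyond being symplectic. It is the channel-mixing condition of
localization theory \cite{Goldsheid}. \textit{Under (H) and (M) there are
finitely many cells such that the stack in which each is repeated $N$
times, one section after another, obeys Eqs.~(\ref{main}) and (\ref{pol})
for every spin-conserving contact.} The interval $W$ and the disk $D$
depend only on the cells, and the SC states need not lie in $D$.

We first fix $\kp$ and construct a product of films and host layers that
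is elliptic ($|\mathrm{tr}|<2$) at $(\Gbar,\up)$ and has no unimodular
eigenvalue at $(\kp,\dn)$. If there is no channel at $\kp$, one film with
a suitable spacer will do. Otherwise, let $\mathcal S$ be the closure of
the semigroup generated by the pairs $(K_0,K)$ and $(\Lambda_0,\Lambda)$,
where the second entry comprises all minority sectors.

The powers of $(\Lambda_0,\Lambda)$ are dense in a compact group, whose
first entries are all rotations. By (i) and the singular value
decomposition, the first entries of $\mathcal S$ include a matrix
$Y=\mathrm{diag}(\lambda,1/\lambda)$ with $\lambda>1$. As $O$ runs through
the rotations, $\|YOY\|$ covers $[1,\lambda^2]$. Taking powers, we find
that every element of $\mathrm{SL}(2,\mathbb R)$ occurs as a first entry.

Consider the semigroup $\mathcal T=\{g:(1,g)\in\mathcal S\}$ of products
that are invisible to the majority wave. We argue as in Goursat's lemma.
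For $(s,g)\in\mathcal S$ choose $(s^{-1},g')\in\mathcal S$. For
$f\in\mathcal T$, both $gfg'$ and $gg'$ lie in $\mathcal T$, and
\begin{equation}
gfg^{-1}=(gfg')(gg')^{-1}.
\end{equation}
The Zariski closure of a semigroup of invertible matrices is a group. By
(ii), the closure of $\mathcal T$ in a given sector is therefore a normal
subgroup of $\mathrm{Sp}(2p,\mathbb R)$. It is either the whole group or
contained in $\{\pm1\}$.

In the latter case $gg'=\pm1$, so $s$ determines $g$ up to sign in this
sector. This defines a homomorphism
$\mathrm{SL}(2,\mathbb R)\to\mathrm{Sp}(2p,\mathbb R)/\{\pm1\}$. Its graph
is a countable union of compact sets, so it is measurable and hence
continuous. By (ii), the Lie algebra of its image is a nonzero ideal. This
forces $p=1$, and the homomorphism is conjugation by a real matrix. It
maps the irrational rotation $\Lambda_0$ to the rotation $\Lambda$, so the
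conjugating matrix is a multiple of an orthogonal one. Then
$\|K\|=\|K_0\|$ for every film, contrary to (iii).

Thus $\mathcal T$ is Zariski dense in every sector. Its closure in the
product of the sectors is then semisimple, since it maps onto each simple
factor. A Zariski-dense subsemigroup of a connected semisimple real
algebraic group contains a loxodromic element \cite{Benoist}. Applied to
the identity component, this gives $g\in\mathcal T$ whose eigenvalues have
distinct moduli in each sector. They come in reciprocal pairs, so none is
unimodular. We multiply $(1,g)$ by a power of $(\Lambda_0,\Lambda)$ close
to the identity, which makes the first entry elliptic. Both properties
are open, so they hold for an actual finite product.

Next we restore the closed modes. We lengthen every spacer of this
product by a large number $n$ of layers with
$(\Lambda_0^n,\Lambda^n)$ close to the identity. The numbers may differ
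between spacers. We claim that the resulting superlattice eventually has
a minority gap at $(E_F,\kp)$. If not, take a sequence of Bloch waves with
all $n\to\infty$ and $\Lambda^n\to1$. Normalize them on the films of one
cell together with two host layers on each side, and pass to a convergent
subsequence. The mode amplitudes at both ends of each spacer are bounded.
Evanescent modes coming from the far end therefore disappear in the limit.

For a threshold block, $Q$ and its derivatives are bounded at $l=0$ and
$l=n$. The derivatives of order below $m$ of $Q(nx)$ at $x=0,1$ are then
$O(n^{m-1})$. By Hermite interpolation, so are all its coefficients.
Consequently
\begin{equation}
Q^{(k)}(0),\;Q^{(k)}(n)=O(n^{m-1-k})\to0\quad(k\ge m).
\end{equation}
In the limit each film is thus surrounded by propagating and closed modes
only. By regularity the propagating amplitudes do not all vanish. They
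form an eigenvector of our product with a unimodular eigenvalue, which is
a contradiction.

At $(\Gbar,\up)$ we regard the cell without its last spacer as one film.
For long inner spacers its matching equations approach those for the
propagating waves alone. It therefore has no bound state, and its
transfer matrix is close to the chosen product. The trace for the whole
cell is $\pm2\cos(\varphi+\theta_\up)/|t_\up|$, so ellipticity is the
first inequality of Eq.~(\ref{phase}). The lemma then applies to the
$\up$ block if the last spacer is long enough.

A gap persists in a neighborhood of $(E_F,\kp)$, and the Brillouin zone is
compact. Hence finitely many cells provide gaps that cover the zone for
all $E$ in some interval $W$. Inside the ordered stack the flux of each
$\kp$ component is separately conserved, even though the contact mixes
the components. We evaluate it in the middle of a section that has a gap
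at that $\kp$. Equations~(\ref{flux}) and (\ref{sum}) then give the bound
on $I_\dn$.

After shrinking $W$ and $D$, all sections have majority transmission at
least $c$ on $W\times D$, and scattering matrices bounded uniformly in
$N$. Long spacers of fixed thickness make their evanescent coupling as
small as we wish. Two sections then transmit with amplitude close to
$t_1t_2/(1-r'_1r_2)$, spacer phases included, and the modulus of the
denominator lies between $c$ and 2. By induction the whole stack has a
majority transmission bounded below independently of $N$. The bound on
$I_\up$ follows as in the first case, which completes the proof.

Condition (M) concerns every $\kp$, but it fails only for exceptional
films. Take three pairs of films, each film at least two layers thick.
Regard their real, spin-dependent, $C_{4v}$-invariant matrix elements as
parameters. Let the lateral range be large enough that, at any given
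$\kp$, each sector Hamiltonian on two adjacent layers can be varied
freely. A fixed range suffices, since the star of $\kp$ has at most eight
points. \textit{Then (M) holds outside a parameter set of measure zero.}

To see this, fix $\kp$. Away from thresholds a piece of pure host is a
regular film. At a threshold, the kernel of its matching equations
consists of the closed threshold modes. By flux-orthogonality these also
span the cokernel. A small constant potential on two layers is definite
on this space and removes the kernel. So regular films exist, and the
others lie in an algebraic hypersurface.

For a regular film, first-order perturbation theory gives
$K^{-1}\delta K\propto\Omega^{-1}\Psi^T\delta H\,\Psi$. Here $\Omega$ is
the flux form, and the $2p$ columns of $\Psi$ are the real solutions on
the two layers. They are independent, because $\Omega$ is nondegenerate
and can be computed on these layers. Hence $K$ is a rational function of
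the parameters with surjective differential, and so is $K_0$, whose
parameters are independent. The pairs that generate a Zariski-dense
subgroup of $\mathrm{Sp}(2p,\mathbb R)$ form a nonempty Zariski-open set
\cite{BGGT}. A pair of films therefore violates (M) at this $\kp$ only in
codimension at least one, and all three pairs do so only in codimension
at least three. The violation is a semialgebraic condition on the
parameters and the lateral Bloch factors. As $\kp$ has two components,
the union over the zone still has codimension at least one.

% Case 3 ------------------------------------------
The third case is an ordered $C_{2v}$ contact to ZnSe or GaAs, with
spin-orbit coupling of any strength in host, films and contact. Only in
the asymptotic SC do we neglect the $k^3$ spin splitting of the conduction
band, so that $T_\sigma$ is defined. We place $E_C$ at $E_F$ and label the
outgoing waves by $\xi=(\kp,k_z)$, which fixes $E$. We assume that at
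$\xi=0$ the contact alone has no bound or threshold state, and that it
couples the $\up$ host wave to the $\up$ conduction state. Resonances are
allowed. \textit{If (F) holds, $n$ and $n'$ can be chosen such that for
all small $\xi$ and all $N\ge N_0$}
\begin{equation}
T_\up(\xi)\ge ck_z,\qquad
\frac{T_\dn(\xi)}{T_\up(\xi)}\le C\,(|\kp|^2+e^{-2\kappa N}).
\label{soc}
\end{equation}
Here the constants depend on the contact. Summing over all states with
$0<E-E_C<\delta$ gives
\begin{equation}
1-P\le C\,(\delta+e^{-2\kappa N}).
\label{edge}
\end{equation}
The majority transmission retains the square-root onset found in
Ref.~\cite{Wunnicke}, but the minority fraction at the band edge now
vanishes exponentially with $N$.

By assumption, the reflection matrix $\rho$ of the contact is analytic in
$\xi$. So is the matrix $\tau$ that gives the amplitudes of the two
cell-normalized conduction waves. We have $R=F_-^{n'}\rho F_+^{n'}$, which
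for large $n'$ and $\xi=0$ reduces to the factors $e^{2iqn'}\rho_\sigma$.
Since $q/\pi$ is irrational, we can keep $e^{2iqn'}\rho_\dn$ away from
$\eta$, and the lemma applies. The transmitted spinor is
$u=\tau F_+^{n'}a_N$, and $|u_\up|\ge c$ for an incident $\up$ wave. Now
$T_\sigma$ is the normal velocity times the sum of $|u_\sigma|^2$ over the
two incident waves. This proves the first inequality.

For the second, insert Eq.~(\ref{gen}) into $b_N=Ra_N$. These $d$
equations determine $c_2z_2^N$ and $\beta$ in terms of
$\gamma=c_1z_1^N$ and $B_<^N\alpha$. Indeed, if the latter two vanish,
then in the limit used in the lemma the flux $-|c_2|^2$ must be
nonnegative, so that $c_2=0$ and then $\beta=0$. For either incident wave
we obtain
\begin{equation}
u=\gamma\,u^\infty(\xi)+O(e^{-\kappa N}),
\end{equation}
where $\gamma$ is bounded and $u^\infty$ is analytic and independent of
$N$. At $\kp=0$ all equations commute with $U$, and the simple eigenvector
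$v_1$ belongs to the $\up$ sector. Hence $u^\infty_\dn(0,k_z)=0$, to all
orders in the spin-orbit coupling. Analyticity gives
$|u^\infty_\dn|\le C|\kp|$, and Eq.~(\ref{soc}) follows. The proof is the
same if $E=E_F$ is kept fixed and $E_C$ is lowered by a potential step,
as in Ref.~\cite{Wunnicke}.

% Summary -----------------------------------------
In summary, we have proved that a multilayer of ordinary metals can inject
a finite current whose polarization approaches unity exponentially in its
length. The minority bound is uniform over all terminations, Schottky
barriers, interface resonances and configurations of spin-conserving
disorder in the contact. At an ordered contact, complete polarization at
the band edge also survives spin-orbit coupling.

The stack itself must be ordered and phase coherent, and we have treated
disorder and spin-orbit coupling separately, not together. At finite
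temperature, energies outside $W$ add a thermally activated current. We
have not evaluated (H), (F) or (M) from first principles for Fe$|$Ag. For
a single section, Eqs.~(\ref{phase}) and (\ref{rate}) give the spacer phase
and the decay rate from the scattering amplitudes of one film. For
disordered contacts the result is an existence theorem, and the number and
thickness of the sections remain to be computed for specific materials.

\begin{thebibliography}{99}
\bibitem{Schmidt} G. Schmidt \textit{et al.}, Phys. Rev. B \textbf{62},
R4790 (2000).
\bibitem{Rashba} E.I. Rashba, Phys. Rev. B \textbf{62}, R16267 (2000);
A. Fert and H. Jaffr\`es, \textit{ibid.} \textbf{64}, 184420 (2001).
\bibitem{Wunnicke} O. Wunnicke, Ph. Mavropoulos, R. Zeller, P.H.
Dederichs, and D. Grundler, Phys. Rev. B \textbf{65}, 241306(R) (2002);
cond-mat/0201280.
\bibitem{Chantis} A.N. Chantis \textit{et al.}, Phys. Rev. Lett.
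\textbf{99}, 196603 (2007).
\bibitem{Popescu} V. Popescu \textit{et al.}, Phys. Rev. B \textbf{72},
184427 (2005).
\bibitem{Zwierzycki} M. Zwierzycki, K. Xia, P.J. Kelly, G.E.W. Bauer, and
I. Turek, Phys. Rev. B \textbf{67}, 092401 (2003).
\bibitem{Faleev} S.V. Faleev, S.S.P. Parkin, and O.N. Mryasov,
arXiv:1511.02577.
\bibitem{Kirczenow} G. Kirczenow, Phys. Rev. B \textbf{63}, 054422 (2001).
\bibitem{Karpan} V.M. Karpan \textit{et al.}, Phys. Rev. Lett.
\textbf{99}, 176602 (2007).
\bibitem{Ferreira} M.S. Ferreira \textit{et al.}, Appl. Phys. Lett.
\textbf{75}, 2307 (1999). Both proposals of these authors are discussed
in Secs.~I and III\,F of Ref.~\cite{Kirczenow} (Refs.~21 and 22 there).
\bibitem{Zhou} J. Zhou, Q.W. Shi, and M.W. Wu, cond-mat/0309175.
\bibitem{Autes} G. Aut\`es, J. Mathon, and A. Umerski, Phys. Rev. B
\textbf{83}, 052403 (2011); see also Z. Wang and R.H. Victora,
\textit{ibid.} \textbf{94}, 245415 (2016).
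\bibitem{Halfmetal} \textit{Rational Design of Half-Metallic
Heterostructures}, arXiv:1103.3855; \textit{Half-Metallic Fe/MgO
Superlattice: An Ideal Candidate for Magnetic Tunnel Junction
Electrodes}, arXiv:2502.20365.
\bibitem{Turner} A.F. Turner and P.W. Baumeister, Appl. Opt. \textbf{5},
69 (1966).
\bibitem{Ando} T. Ando, Phys. Rev. B \textbf{44}, 8017 (1991); P.A.
Khomyakov \textit{et al.}, \textit{ibid.} \textbf{72}, 035450 (2005).
\bibitem{Stiles} M.D. Stiles, J. Appl. Phys. \textbf{79}, 5805 (1996).
\bibitem{Goldsheid} I.Ya. Gol'dsheid and G.A. Margulis, Russ. Math. Surv.
\textbf{44}(5), 11 (1989).
\bibitem{Benoist} Y. Benoist and F. Labourie, Invent. Math. \textbf{111},
285 (1993); G. Prasad, Q. J. Math. \textbf{45}, 541 (1994); Y. Benoist
and J.-F. Quint, \textit{Random Walks on Reductive Groups} (Springer,
2016), Chap.~6.
\bibitem{BGGT} E. Breuillard, B. Green, R. Guralnick, and T. Tao, Israel
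J. Math. \textbf{192}, 347 (2012).
\end{thebibliography}

\end{document}
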